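\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3.3cm]{geometry}
\numberwithin{equation}{section}

\def\Ascr{\mathcal A}
\def\Dscr{\mathcal D}
\def\Fscr{\mathcal F}
\def\Hscr{\mathcal H}
\def\Oscr{\mathcal O}
\def\Pscr{\mathcal P}
\def\Qscr{\mathcal Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\Xbar{\overline{X}}
\def\GLt{\widetilde{\operatorname{GL}}{}^+(2,\RR)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tot}{Tot}

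\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Finite groups acting freely on Stab(X)]{Finite groups of autoequivalences acting freely on Stab(X)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group embeds into the group of derived autoequivalences of some smooth projective threefold $X$ so that it acts freely on the non-empty space $\Stab(X)$ of numerical Bridgeland stability conditions, and even on its quotient by $\GLt$. This gives a negative answer to the categorical Nielsen realization problem of Fan and Lai. We also construct a simply connected smooth projective threefold with a finite group of autoequivalences which fixes no numerical stability condition.
\end{abstract}

\maketitle
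\tableofcontents

\section{Introduction}

\subsection{Nielsen realization and free actions on Stab}
In \S\ref{subsec:free} we prove that for every finite group $G$ there are a smooth projective threefold $X$ and an embedding $G\hookrightarrow\Aut\Dscr^b(X)$ such that $G$ acts freely on $\Stab(X)$, on $\Stab(X)/\CC$ and on $\Stab(X)/\GLt$ (Theorem \ref{thm:free}).

This answers the categorical Nielsen realization problem in the negative. By Kerckhoff's solution \cite{Kerckhoff} of the classical problem, a finite subgroup of a mapping class group has a fixed point in Teichm\"uller space. Fan and Lai \cite{FanLai} asked for the categorical analogue: does a finite group of autoequivalences always fix a stability condition, and does a group which is finite modulo shifts always fix one up to the action of $\CC$? They obtained positive answers in several cases, including curves, twisted abelian surfaces and K3 surfaces of Picard number one. To our knowledge, no smooth projective variety with a negative answer was known.

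The closest earlier negative result is the disconnectedness of $\Stab$ for certain threefolds, due to Nordskova \cite{Nordskova} and developed further by Ouchi and Yoshida \cite{OuchiYoshida}. Like our construction, that of \cite{Nordskova} treats differently two $(-1,-1)$-curves exchanged by a symmetry. There, however, the autoequivalence which moves the components is a spherical twist, of infinite order, while the symmetry itself does have fixed points.

Our proof has two halves. In \S\ref{sec:charges} we consider a $(-1,-1)$-curve $\ell\subset X$ which is a connected component of a fibre of a morphism to an abelian variety. We show that $Z(\Oscr_\ell(-1))\neq0$ for \emph{every} numerical stability condition $(Z,\Pscr)$, whichever component of $\Stab(X)$ it belongs to (Corollary \ref{cor:massive}).

In \S\ref{sec:actions} we start from a nodal threefold $\Xbar$ with an action of $G$ and take two small resolutions. The first one, $X$, is projective but not equivariant. The second one, $Y$, is equivariant but not projective, and is obtained by gluing, as in Hironaka's example \cite[Appendix~B, 3.4.1]{Hartshorne}. They differ by flops, so $G$ acts on $\Dscr^b(X)\cong\Dscr^b(Y)$. We arrange that for every $h\neq1$ the sum of some $\langle h\rangle$-orbit of exceptional curves on $Y$ is numerically trivial. An $h$-invariant central charge would then vanish on some $\Oscr_\ell(-1)$, which the first half forbids.

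\subsection{A simply connected threefold}
The threefolds above are irregular, and the argument depends on this. Nevertheless, in \S\ref{subsec:sc} we obtain a simply connected counterexample (Theorem \ref{thm:sc}). It is a crepant resolution of a quotient $X/H$, where $H$ is abelian. The finite group in question is generated by the characters of $H$, which act through the derived McKay correspondence, and by one involution of the kind just described.

\subsection{Conventions and notation}
We work over $\CC$. For a smooth complete variety $X$, we denote by $\Dscr^b(X)$ the bounded derived category of coherent sheaves and by $K_{num}(X)$ the quotient of $K_0(X)$ by the kernel of the Euler form. If $T\subset X$ is closed, $\Dscr^b_T(X)$ is the subcategory of objects supported on $T$. Autoequivalences are taken up to isomorphism.

A \emph{numerical stability condition} is a stability condition $\sigma=(Z,\Pscr)$ in the sense of \cite{Bridgeland} such that $Z$ factors through a surjection $v\colon K_{num}(X)\to\Lambda$ onto a lattice for which the support property holds. That is, for some constant $c$ one has $\|v(E)\|\leq c\,|Z(E)|$ for all semistable $E$. For fixed $v$ these form a Hausdorff space $\Stab_\Lambda(X)$, and $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Lambda,\CC)$.

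We let $\Stab(X)$ be the union of the $\Stab_\Lambda(X)$ over all $v$. Our results therefore exclude fixed points for every choice of lattice, including $\Lambda=K_{num}(X)$. By a theorem of Li \cite{Li}, $\Stab(X)$ is non-empty for every smooth projective $X$. We quote this only to show that our statements are not vacuous. An autoequivalence $\Phi$ acts by $\Phi(Z,\Pscr)=(Z\circ\Phi^{-1},\Phi(\Pscr))$, and this commutes with the actions of $\CC\subset\GLt$.

\section{Central charges of contracted curves}\label{sec:charges}

In \S\ref{subsec:fibre} we restrict an arbitrary numerical stability condition to the objects supported on a fibre of a morphism to an abelian variety. In \S\ref{subsec:conifold} we study the resulting category when the fibre is a $(-1,-1)$-curve.

\subsection{Restriction to a fibre}\label{subsec:fibre}
Let $X$ be a smooth projective variety and $\alpha\colon X\to A$ a morphism to an abelian variety. The first lemma is due to Polishchuk.

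\begin{lemma}\label{lem:pic0}
Every $\sigma\in\Stab(X)$ is fixed by $-\otimes\alpha^*P$ for all $P\in\Pic^0(A)$.
\end{lemma}

\begin{proof}
This functor is the identity on $K_{num}(X)$, so it acts continuously on each $\Stab_\Lambda(X)$. Its fixed locus is closed. It is thus enough to treat the dense set of $\sigma$ whose central charge takes values in $\QQ[\sqrt{-1}]$. For such $\sigma$ the heart $\Pscr((0,1])$ is Noetherian \cite[Proposition~5.0.1]{AP}. By \cite[Theorem~3.5.1]{Polishchuk}, a bounded $t$-structure on $\Dscr^b(X)$ with Noetherian heart is invariant under any connected algebraic group acting by Fourier--Mukai autoequivalences. So both the heart and the central charge are preserved.
\end{proof}

The next lemma adapts the argument which Fu, Li and Zhao \cite{FLZ} use for skyscraper sheaves.

\begin{lemma}\label{lem:restrict}
Let $T$ be a connected component of a fibre of $\alpha$ and let $\sigma\in\Stab(X)$. Then the Harder--Narasimhan factors of any $E\in\Dscr^b_T(X)$ belong to $\Dscr^b_T(X)$. In other words, $\sigma$ restricts to a stability condition on $\Dscr^b_T(X)$.
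\end{lemma}

\begin{proof}
Each $P\in\Pic^0(A)$ is trivial near the point $\alpha(T)$, so $E\otimes\alpha^*P\cong E$. By Lemma \ref{lem:pic0} the same holds for each Harder--Narasimhan factor of $E$, hence for each cohomology sheaf $\Fscr$ of such a factor.

Suppose that $\alpha(\Supp\Fscr)$ is infinite. Then there are a smooth projective curve $C$ and a morphism $\nu\colon C\to\Supp\Fscr$ with $\alpha\nu$ non-constant. The quotient of the underived pullback $\nu^*\Fscr$ by its torsion is a vector bundle of rank $r>0$, invariant under tensoring with every $(\alpha\nu)^*P$. Taking determinants, we see that $(\alpha\nu)^*P^{\otimes r}$ is trivial for all $P$. So $(\alpha\nu)^*\colon\Pic^0(A)\to\Pic^0(C)$ is zero. This is impossible, since it is dual to the non-zero homomorphism $\Jac(C)\to A$.

Thus all the factors are supported on finitely many fibres, and the filtration of $E$ lies in the orthogonal direct sum of the categories $\Dscr^b_{T'}(X)$, where $T'$ runs over the connected components of fibres. Direct summands of semistable objects are semistable of the same phase. For $T'\neq T$, projecting to $\Dscr^b_{T'}(X)$ therefore gives a Harder--Narasimhan filtration of $0$, whose factors must vanish.
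\end{proof}

\subsection{The resolved conifold}\label{subsec:conifold}
Let $V:=\Tot(\Oscr_{\PP^1}(-1)^{\oplus2})$, let $\ell\subset V$ be the zero section, and put $\Dscr:=\Dscr^b_\ell(V)$. The length $\rk$ at the generic point of $\ell$ and the Euler characteristic $\chi$ identify $K_0(\Dscr)$ with $\ZZ^2$. Let $\delta$ be the class of a point. We will use two standard structures on $\Dscr$.

First, $\Oscr_V\oplus\Oscr_V(1)$ is a tilting bundle, see \cite{VdB,Szendroi}. Its endomorphism algebra is given by the quiver with arrows $a_1,a_2\colon0\to1$ and $b_1,b_2\colon1\to0$ and the relations
\[
a_1b_ia_2=a_2b_ia_1,\qquad b_1a_ib_2=b_2a_ib_1\qquad(i=1,2).
\]
The finite-dimensional nilpotent modules form the heart $\Hscr$ of a bounded $t$-structure on $\Dscr$, with simple objects $\Oscr_\ell$ and $\Oscr_\ell(-1)[1]$. Their classes add up to $\delta$. The symmetry $a_i\leftrightarrow b_i$ gives an autoequivalence $w$ of $\Dscr$ which preserves $\Hscr$ and exchanges the two simple objects. Let $\Gamma\subset\Aut\Dscr$ be generated by $w$, by $-\otimes\Oscr_V(1)$ and by the shift. Every element of $\Gamma$ sends $\delta$ to $\pm\delta$.

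Second, the central charge $-\chi+\sqrt{-1}\,\rk$ on sheaves supported on $\ell$ defines slope stability. Denote its slicing by $\Qscr$. Then $\Qscr(1)$ consists of the sheaves of finite length. The ideal of $\ell$ is generated by global functions, and these act nilpotently, hence by zero, on a stable sheaf. So the stable objects of phase in $(0,1)$ are exactly the $\Oscr_\ell(n)$, and their phases $\phi_n$ increase with $n$. An inclusion between hearts of bounded $t$-structures is an equality, so
\begin{equation}\label{eq:hearts}
\Hscr\otimes\Oscr_V(n)=\Qscr([\phi_n,\phi_n+1))\qquad\text{for all }n\in\ZZ.
\end{equation}

The following lemma is the conifold counterpart of results of Ishii, Ueda and Uehara on $A_n$-singularities \cite{IU,IUU}. The method of shortening a complex by autoequivalences is theirs, see also Hara--Wemyss \cite{HW}.

\begin{lemma}\label{lem:hearts}
Let $\Ascr$ be the heart of a bounded $t$-structure on $\Dscr$, and assume that $\Ascr$ has finite length. Then $\Ascr$ lies in the $\Gamma$-orbit of $\Hscr$. In particular, it has two simple objects $s_1,s_2$, and $[s_1]+[s_2]=\pm\delta$.
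\end{lemma}

\begin{proof}
The simple objects give a basis of $K_0(\Dscr)$, so there are two of them. Put $s:=s_1\oplus s_2$.

\emph{Step 1: no $\Qscr$-semistable factor of $s$ has integer phase.} The group $\SL(2,\CC)$ acts on $V$, transitively on $\ell$. Since $s$ has proper support, semicontinuity shows that
\[
\Ext^{<0}(s,g^*s)=0=\Ext^{<0}(g^*s,s)
\]
for all $g$ in a Zariski neighbourhood of the identity. The lowest $\Ascr$-cohomology object of $g^*s$ has a simple subobject, and the highest one has a simple quotient. So these vanishings imply $g^*s\in\Ascr$, whence $g^*\Ascr=\Ascr$. The neighbourhood generates $\SL(2,\CC)$. Thus every $g^*$ permutes the simple objects, and $g^*s\cong s$. As $g^*$ preserves $\Qscr$, the Harder--Narasimhan factors of $s$ are invariant too. A non-zero sheaf of finite length on $\ell$ is not invariant, which proves the claim.

\emph{Step 2: shortening.} Write $H^i$ for the cohomology objects of $s$ with respect to $\Hscr$. Let $a$ and $b$ be the smallest and the largest $i$ with $H^i\neq0$. Replacing $\Ascr$ by another heart in its $\Gamma$-orbit, we may assume that $b-a$ is as small as possible. If $a=b$, then $\Ascr\subset\Hscr[-a]$ and we are done. Suppose that $a<b$. Then
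\begin{equation}\label{eq:nohom}
\Hom(H^b,H^a)\cong\Hom(s,s[a-b])=0.
\end{equation}
Hence a simple quotient of $H^b$ has no non-zero map to $H^a$. After applying $w$ if necessary, we may assume that $\Hom(\Oscr_\ell(-1)[1],H^a)=0$.

Let $U\subset H^a$ be a $\Qscr$-stable subobject of maximal phase, and let $U'$ be a $\Qscr$-stable quotient of $H^b$ of minimal phase. By Step 1, applied to the present $\Ascr$, and by \eqref{eq:hearts}, both occur in the following list, which is ordered by increasing phase:
\[
\Oscr_\ell,\ \Oscr_\ell(1),\ \Oscr_\ell(2),\ \dots,\ \Oscr_\ell(-3)[1],\ \Oscr_\ell(-2)[1],\ \Oscr_\ell(-1)[1].
\]
Moreover, $U$ is not the last term. If $\phi(U')\leq\phi(U)$, then $\Hom(U',U)\neq0$. Indeed, this is clear if both objects are sheaves or both are shifted sheaves. In the remaining case $U'=\Oscr_\ell(m)$ and $U=\Oscr_\ell(n)[1]$ with $m\geq0$ and $n\leq-2$, and there is a non-split extension already on $\ell$. The composition $H^b\twoheadrightarrow U'\to U\hookrightarrow H^a$ would then be non-zero, contrary to \eqref{eq:nohom}.

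So $\psi:=\phi(U')>\phi(U)$. The phases of the factors of $s$ range from $\psi-b$ to $\phi(U)-a$, and therefore $s\in\Qscr([\psi-b,\psi-a))$. With respect to the heart $\Qscr([\psi,\psi+1))$, the object $s$ thus has cohomology only in degrees $a+1,\dots,b$. By \eqref{eq:hearts} this heart is in the $\Gamma$-orbit of $\Hscr$, which contradicts the minimality of $b-a$.
\end{proof}

By a \emph{nodal threefold} we mean a projective threefold whose only singularities are ordinary double points.

\begin{corollary}\label{cor:massive}
Let $\Xbar$ be a nodal threefold with a finite morphism to an abelian variety, and let $X\to\Xbar$ be a projective small resolution. Let $\ell\subset X$ be an exceptional curve and $x\in X$ a point. Then for every $(Z,\Pscr)\in\Stab(X)$ one has
\[
Z(\Oscr_x)\neq0\qquad\text{and}\qquad Z(\Oscr_\ell(-1))\neq0.
\]
\end{corollary}

\begin{proof}
All points have the same numerical class, so we may take $x$ outside the exceptional curves. Then $\{x\}$ and $\ell$ are connected components of fibres of the morphism from $X$ to the abelian variety. By Lemma \ref{lem:restrict} there is a non-zero semistable object supported at $x$. Its class is a multiple of $[\Oscr_x]$, so $z:=Z(\Oscr_x)\neq0$.

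The formal neighbourhood of $\ell$ in $X$ is isomorphic to that of the zero section in $V$. The bounded derived category with supports depends only on the formal neighbourhood \cite[\S2]{Orlov}, so $\Dscr^b_\ell(X)\cong\Dscr$. By Lemma \ref{lem:restrict} the stability condition restricts to this category.

Suppose that $Z(\Oscr_\ell(-1))=0$. Then $Z=z\chi$ on $K_0(\Dscr)$. Let $\phi$ be a phase of $z$. All semistable objects of $\Dscr$ have phases in $\phi+\ZZ$, so $\Ascr:=\Pscr(\phi)\cap\Dscr$ is the heart of a bounded $t$-structure. The integer $\chi$ is positive on all non-zero objects of $\Ascr$, so $\Ascr$ has finite length. Lemma \ref{lem:hearts} now gives
\[
2\leq\chi(s_1)+\chi(s_2)=\pm\chi(\delta)=\pm1,
\]
a contradiction.
\end{proof}

\begin{remark}
On the distinguished component of the stability space of $\Dscr$, the non-vanishing of $Z(\Oscr_\ell(-1))$ is part of Toda's description \cite{Toda}. We need it without any assumption on the component.
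\end{remark}

\section{Finite groups without fixed points}\label{sec:actions}

We now construct finite groups of autoequivalences whose invariant central charges all violate Corollary \ref{cor:massive}.

\subsection{Strategy}\label{subsec:strategy}
Let $\Xbar$ be a nodal threefold with set of nodes $N$, and let $\pi\colon X\to\Xbar$ be a projective small resolution. Let $G$ be a finite group which acts on $\Xbar$ and acts freely on $N$. We do not assume that the action lifts to $X$.

Choose a set $N_0$ of representatives for the orbits in $N$ and put $\Xbar_0:=(\Xbar\setminus N)\cup N_0$. The translates $\gamma(\Xbar_0)$, $\gamma\in G$, form an open cover of $\Xbar$, and any two of them meet in $\Xbar\setminus N$. So the morphisms
\[
\gamma\circ\pi\colon\pi^{-1}(\Xbar_0)\to\gamma(\Xbar_0)
\]
glue to a small resolution $Y\to\Xbar$. It is a smooth complete variety, and the action of $G$ lifts to it. For $p\in N$ let $\ell_p\subset X$ and $\ell'_p\subset Y$ be the exceptional curves.

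The blow-up $W$ of $\Xbar$ along $N$ has morphisms $r\colon W\to X$ and $r'\colon W\to Y$, which are the blow-ups of the curves $\ell_p$ and of the curves $\ell'_p$. Put
\[
F:=Rr'_*\circ Lr^*\colon\Dscr^b(X)\to\Dscr^b(Y).
\]

\begin{lemma}\label{lem:flop}
The functor $F$ is an equivalence. For each $p\in N$ it sends $\Oscr_{\ell_p}(-1)$ either to $\Oscr_{\ell'_p}(-1)$ or to $\Oscr_{\ell'_p}(-1)[1]$.
\end{lemma}

\begin{proof}
The functor $F$ and its right adjoint commute with restriction over open subsets of $\Xbar$, so both claims are local on $\Xbar$. Near a node, $Y$ is either isomorphic to $X$ over $\Xbar$ or is its Atiyah flop. In the first case $F$ is the identity. In the second case it is the standard flop functor, which is an equivalence by \cite[Theorem~3.6]{BO}.

In the second case the exceptional divisor is $\PP^1\times\PP^1$, with $r$ and $r'$ restricting to the first and the second projection. By \cite[Proposition~11.12]{Huybrechts}, the complex $Lr^*\Oscr_{\ell_p}(-1)$ has cohomology sheaves $\Oscr(-1,0)$ in degree $0$ and $\Oscr(0,-1)$ in degree $-1$. The functor $Rr'_*$ kills the former and sends the latter to $\Oscr_{\ell'_p}(-1)$.
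\end{proof}

We obtain a homomorphism
\begin{equation}\label{eq:action}
G\to\Aut\Dscr^b(X),\qquad h\mapsto\Phi_h:=F^{-1}\circ h_*\circ F.
\end{equation}
Both of our theorems rest on the following criterion.

\begin{lemma}\label{lem:strategy}
Assume that $\Xbar$ has a finite morphism to an abelian variety. Let $h\in G$ have order $m$, and suppose that for some $p\in N$ every line bundle on $Y$ has degree zero on the cycle $\sum_{k=0}^{m-1}h^k(\ell'_p)$. Then
\begin{enumerate}
\item no $\sigma\in\Stab(X)$ has a $\Phi_h$-invariant central charge;
\item $\Phi_h$ preserves no $\GLt$-orbit in $\Stab(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $S:=\Oscr_{\ell'_p}(-1)$. For any $E\in\Dscr^b(Y)$, Riemann--Roch on $\PP^1$ gives
\[
\sum_{k=0}^{m-1}\chi(E,h^k_*S)=-\sum_{k=0}^{m-1}\det(E)\cdot h^k(\ell'_p)=0.
\]
Hence $\sum_k[\Phi_h^k(F^{-1}S)]=0$ in $K_{num}(X)$. If $Z$ is $\Phi_h$-invariant, it follows that $mZ(F^{-1}S)=0$. By Lemma \ref{lem:flop} this means $Z(\Oscr_{\ell_p}(-1))=0$, contrary to Corollary \ref{cor:massive}.

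(2) If the orbit of $(Z,\Pscr)$ is preserved, then $Z\circ\Phi_h=T\circ Z$ for some $T\in\GL^+(2,\RR)$. The functor $\Phi_h$ sends the skyscraper sheaf of a general point $x$ to a skyscraper sheaf. So $T$ fixes the vector $Z(\Oscr_x)$, which is non-zero by Corollary \ref{cor:massive}. If the image of $Z$ spans a real line, $T$ is therefore the identity on it. Otherwise $T^m=1$, and an element of finite order in $\GL^+(2,\RR)$ with a non-zero fixed vector is the identity. In both cases $Z$ is invariant, which contradicts (1).
\end{proof}

\subsection{Construction}\label{subsec:construction}

\subsubsection{The variety}
Let $G$ be a finite group of order $n\geq2$. Since $G$ is a quotient of a surface group, it acts freely on some smooth projective curve $C$ of genus at least $2$. Let $B$ be the product of $C$ and an abelian threefold, with $G$ acting on the first factor. Then $B$ embeds into an abelian variety, and $q\colon B\to B_0:=B/G$ is \'etale.

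Take a very ample line bundle $L_0$ on $B_0$ such that $q_*\Oscr_B\otimes L_0^2$ is globally generated, and put $L:=q^*L_0$. Choose a general $z\in H^0(B,L^2)$, and then general
\[
x,y\in H^0(B_0,L_0^n)=H^0(B,L^n)^G.
\]
Put $z_\gamma:=(\gamma^{-1})^*z$ and define the $G$-invariant ample divisor
\begin{equation}\label{eq:Xbar}
\Xbar:=\Bigl\{xy=\prod_{\gamma\in G}z_\gamma\Bigr\}\subset B.
\end{equation}
It contains the surfaces $D_\gamma:=\{x=z_\gamma=0\}$, and $h(D_\gamma)=D_{h\gamma}$ for $h\in G$.

We use Bertini's theorem in the following form. If a finite-dimensional space of sections generates a vector bundle on a smooth variety, then a general member is transversal to any given smooth locally closed subvariety of the total space.

\begin{lemma}\label{lem:nodal}
The variety $\Xbar$ is a nodal threefold and has a projective small resolution. Its nodes are the points of the sets
\[
N_{\gamma,\gamma'}:=\{x=y=z_\gamma=z_{\gamma'}=0\},
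\]
indexed by the two-element subsets of $G$. These sets are non-empty and pairwise disjoint.
\end{lemma}

\begin{proof}
By the choice of $L_0$, sections of $L^2$ take arbitrary values on any $G$-orbit. So the tuples $(x,y,(z_\gamma))$ generate the bundle $(L^n)^{\oplus2}\oplus(L^2)^{\oplus n}$. In each fibre, the hypersurface with equation \eqref{eq:Xbar} is singular exactly where $x=y=0$ and $k\geq2$ of the coordinates $z_\gamma$ vanish. This locus has codimension $k+2$, while $\dim B=4$.

By Bertini's theorem, the loci with $k\geq3$ are avoided, $\Xbar$ is smooth outside the sets $N_{\gamma,\gamma'}$, and $x,y,z_\gamma,z_{\gamma'}$ give local coordinates at each point of $N_{\gamma,\gamma'}$. There the equation reads $xy=(\text{unit})\cdot z_\gamma z_{\gamma'}$, so the point is a node. The sets $N_{\gamma,\gamma'}$ are non-empty and $\Xbar$ is connected because $L$ is ample.

Blowing up $D_\gamma$ gives a small resolution of the nodes on $D_\gamma$ and is an isomorphism elsewhere. Blowing up the strict transforms of all the $D_\gamma$, one after another, gives a projective small resolution.
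\end{proof}

The group $G$ acts freely on $B$, hence on the set of nodes $N$. We can thus define $X$, $Y$ and $\Phi_h$ as in \S\ref{subsec:strategy}.

\subsubsection{The divisor classes}
Each $D_\gamma$ is a smooth complete intersection of ample divisors in $B$, so it is irreducible. Let $D'_\gamma\subset Y$ be its strict transform.

\begin{lemma}\label{lem:H2}
The space $H^2(Y,\QQ)$ is spanned by the pullback of $H^2(B,\QQ)$ and the classes of the $D'_\gamma$.
\end{lemma}

\begin{proof}
The exceptional curves have codimension two, so $H^2(Y,\QQ)\cong H^2(\Xbar\setminus N,\QQ)$. Let $\xi,\eta$ be the tautological coordinates on $\Tot(L^n\oplus L^n)$, and let $U$ be the smooth locus of the fivefold $\{\xi\eta=\prod_\gamma z_\gamma\}$. Then
\[
\Xbar\setminus N=U\cap\{\xi=x,\ \eta=y\}.
\]

The open subset $U^\circ:=\{\xi\neq0\}$ of $U$ is dense, and it is the $\CC^*$-bundle over $B$ associated with $L^n$. By hard Lefschetz, multiplication by $c_1(L)$ is injective on $H^1(B,\QQ)$. The Gysin sequence then shows that $H^2(B,\QQ)\to H^2(U^\circ,\QQ)$ is surjective. The kernel of $H^2(U,\QQ)\to H^2(U^\circ,\QQ)$ is spanned by the irreducible components $\{\xi=z_\gamma=0\}$ of $U\setminus U^\circ$, and these restrict to the $D_\gamma\setminus N$. It remains to show that $H^2(U,\QQ)\to H^2(\Xbar\setminus N,\QQ)$ is surjective.

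The sections $\xi,\eta$ and $H^0(B_0,L_0^n)$ embed the smooth fivefold $U/G$ as a locally closed subvariety of a projective space. A general linear subspace of codimension two has equations $\xi=x$, $\eta=y$ with $x,y$ general. The Lefschetz theorem for quasi-projective varieties \cite[Part~II, Theorem~1.2]{GM} says that a smooth connected variety of dimension $d$ and its general linear section of codimension $c$ form a $(d-c)$-connected pair. So the pair $(U/G,(\Xbar\setminus N)/G)$ is $3$-connected. The same is then true of its \'etale cover $(U,\Xbar\setminus N)$, and restriction is an isomorphism on $H^2$.
\end{proof}

\subsection{Free actions on $\Stab(X)$}\label{subsec:free}

\begin{theorem}\label{thm:free}
Let $G$ be a non-trivial finite group, and let $X$ be a projective small resolution of the threefold \eqref{eq:Xbar}. Then \eqref{eq:action} embeds $G$ into $\Aut\Dscr^b(X)$, and $G$ acts freely on each of
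\[
\Stab(X),\qquad\Stab(X)/\CC,\qquad\Stab(X)/\GLt.
\]
In particular, both forms of the categorical Nielsen realization problem have a negative answer for smooth projective threefolds.
\end{theorem}

\begin{proof}
Let $h\in G$ have order $m>1$. Choose $p\in N_{1,h}$ and put $c:=\sum_{k=0}^{m-1}h^k(\ell'_p)$. We claim that every class in $H^2(Y,\QQ)$ has degree zero on $c$.

This is clear for classes pulled back from $B$. The only surfaces $D_\gamma$ through $p$ are $D_1$ and $D_h$, and near $p$ their sum is the Cartier divisor $\{x=0\}$. Hence
\[
(D'_1+D'_h)\cdot\ell'_p=0,\qquad D'_\gamma\cdot\ell'_p=0\quad\text{for }\gamma\neq1,h.
\]
A coset $\langle h\rangle\gamma$ contains either both $1$ and $h$ or neither of them. Therefore
\[
D'_\gamma\cdot c=\sum_{k=0}^{m-1}D'_{h^{-k}\gamma}\cdot\ell'_p=0\qquad\text{for every }\gamma\in G,
\]
and the claim follows from Lemma \ref{lem:H2}.

Since $\Xbar\subset B$ embeds into an abelian variety, Lemma \ref{lem:strategy} applies. Thus $\Phi_h$ preserves no $\GLt$-orbit, and so it fixes no $\CC$-orbit and no point. Finally, $\Phi_h$ moves the skyscraper sheaf of a general point. So $G$ embeds into $\Aut\Dscr^b(X)$, and also into its quotient by shifts.
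\end{proof}

\subsection{A simply connected threefold}\label{subsec:sc}
We now carry out the construction for a group of order two in the presence of an auxiliary group $H$, by which we then divide.

Let $A=C^4$, where now $C$ is an elliptic curve. Let $H\cong(\ZZ/2)^3$ act on $A$ by changing the signs of an even number of coordinates. Let $\iota$ be the translation by a $2$-torsion point with four non-zero coordinates. It commutes with $H$, and we put $G:=H\times\langle\iota\rangle$.

The points with non-trivial stabiliser in $G$ form a closed subset $\Delta\subset A$ of dimension two. An element $\iota h$ with $-1\neq h\in H$ acts on some factor by a non-zero translation, so it has no fixed points. Hence the set $\Sigma$ of points whose stabiliser is not contained in $H$ is finite.

Let $q\colon A\to A/G$ be the quotient map. Take a very ample $L_0$ on $A/G$ such that $(q_*\Oscr_A)^H\otimes L_0$ is globally generated, and put $L:=q^*L_0$. For general $x,y\in H^0(A,L)^G$ and $z\in H^0(A,L)^H$, put $z':=\iota^*z$ and
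\begin{align*}
\Xbar&:=\{xy=zz'\}\subset A,\\
X&:=\{xu+zv=z'u+yv=0\}\subset A\times\PP^1_{[u:v]}.
\end{align*}
The group $G$ acts on $\Xbar$. The subgroup $H$ acts on $X$, through the first factor of $A\times\PP^1$.

\begin{lemma}\label{lem:second}
\begin{enumerate}
\item $\Xbar$ is a nodal threefold whose nodes lie outside $\Delta$, and $X\to\Xbar$ is a small resolution.
\item The inclusion $X\subset A\times\PP^1$ induces isomorphisms on $\pi_1$ and on $H^2$.
\item $H$ acts faithfully on $X$, and the stabiliser of each point acts on the tangent space with determinant $1$.
\item $X/H$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A general $\Xbar$ misses the finite set $\Sigma$. If $a\notin\Sigma$, then $a$ and $\iota(a)$ have different images in $A/H$, so $z$ takes arbitrary values at these two points. Thus the tuples $(x,y,z,z')$ generate $L^{\oplus4}$ on $A\setminus\Sigma$. By Bertini's theorem, $\Xbar$ is smooth outside $N:=\{x=y=z=z'=0\}$, the four sections give local coordinates at the points of $N$, and $N\cap\Delta=\varnothing$. In these coordinates $X$ is the standard small resolution of a node. Away from $N$ the map $X\to\Xbar$ is an isomorphism.

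(2) The ample divisor $\{xu+zv=0\}$ is a general member of a base point free system, so it is a smooth fourfold. It contains $X$ as a smooth ample divisor. Apply the Lefschetz hyperplane theorem twice.

(3) Faithfulness follows from $\dim\Delta=2$. By (1), near a point with non-trivial stabiliser $X$ is a smooth hypersurface in $A$. It is cut out there by an invariant function with non-zero differential, so the stabiliser acts trivially on the normal line. It remains to note that $H$ acts on $A$ with determinant $1$.

(4) Write $C=\CC/\Omega$. By (2), the universal cover of $X$ is $\widetilde X=X\times_A\CC^4$, and $X/H=\widetilde X/(\Omega^4\rtimes H)$. The group $\Omega^4\rtimes H$ is generated by the maps which send two of the coordinates $(t_i,t_j)$ to $(\omega_i-t_i,\omega_j-t_j)$, with $\omega_i,\omega_j\in\Omega$, and fix the other two. The fixed plane of such a map covers a projective surface in $\Delta$. This surface meets the ample divisor $\Xbar$, necessarily at smooth points. So each generator has a fixed point on $\widetilde X$. By Armstrong's theorem \cite{Armstrong}, $\pi_1(X/H)$ is the quotient of $\Omega^4\rtimes H$ by the subgroup generated by the elements with a fixed point. Hence it is trivial.
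\end{proof}

Let $\Dscr^b_H(X)$ be the equivariant derived category. By the theorem of Bridgeland, King and Reid \cite[Theorem~1.2]{BKR}, for an action on a smooth projective threefold as in Lemma \ref{lem:second}(3), the $H$-Hilbert scheme $\widehat X$ is a projective crepant resolution of $X/H$, and
\begin{equation}\label{eq:bkr}
\Dscr^b(\widehat X)\cong\Dscr^b_H(X).
\end{equation}

Let $\Res\colon\Dscr^b_H(X)\to\Dscr^b(X)$ be the forgetful functor and $\Ind$ its two-sided adjoint. The next lemma is a case of the inducing construction of Polishchuk \cite{Polishchuk} and Macr\`i--Mehrotra--Stellari \cite{MMS}. We include the short proof.

\begin{lemma}\label{lem:induce}
Let $(Z,\Pscr)$ be a numerical stability condition on $\Dscr^b_H(X)$ which is fixed by tensoring with every character of $H$. Then $Z\circ\Ind$ is the central charge of a point of $\Stab(X)$.
\end{lemma}

\begin{proof}
Put $\Pscr'(\phi):=\{E\mid\Ind E\in\Pscr(\phi)\}$. Every $E$ is a direct summand of $\Res\Ind E$. So $\Hom(E_1,E_2)$ is a direct summand of $\Hom(\Ind E_1,\Ind E_2)$, which gives the required vanishing of morphisms. By adjunction, $\Ind$ descends to numerical Grothendieck groups. Compatibility with $Z\circ\Ind$ and the support property are then immediate.

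Since $\Ind\Res M\cong\bigoplus_\rho M\otimes\rho$, where $\rho$ runs over the characters of $H$, one has $\Res\Pscr(\phi)\subset\Pscr'(\phi)$. Hence $\Res\Ind E$ has a Harder--Narasimhan filtration for $\Pscr'$. This property passes to direct summands. Indeed, let $M_1\to M\to M'$ be the triangle which splits off the first factor of such a filtration. Then $\Ext^{\leq0}(M_1,M')=0$, so an idempotent endomorphism of $M$ extends uniquely to an idempotent endomorphism of the triangle. Idempotents split in $\Dscr^b(X)$, a direct summand of an exact triangle is exact, and each $\Pscr'(\phi)$ is closed under direct summands. We conclude by induction on the number of factors.
\end{proof}

\begin{theorem}\label{thm:sc}
The smooth projective threefold $\widehat X$ is simply connected, and $\Aut\Dscr^b(\widehat X)$ contains a finite elementary abelian $2$-group which has no fixed point in $\Stab(\widehat X)$ or in $\Stab(\widehat X)/\CC$.
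\end{theorem}

\begin{proof}
Resolving quotient singularities does not change the fundamental group \cite[Theorem~7.8]{Kollar}, so the first claim follows from Lemma \ref{lem:second}(4).

By Lemma \ref{lem:second}(1), $G$ acts freely on the nodes. Let $Y$, $F$ and $\Phi_\iota$ be as in \S\ref{subsec:strategy}. By Lemma \ref{lem:second}(2), the space
\[
H^2(Y,\QQ)\cong H^2(\Xbar\setminus N,\QQ)\cong H^2(X,\QQ)
\]
is spanned by classes pulled back from $A$ and by the strict transform $D'$ of $D:=\{x=z'=0\}$, which corresponds to $\{v=0\}\subset X$. Since $D+\iota(D)$ is the Cartier divisor $\{x=0\}$ on $\Xbar$, for any node $p$ one has
\[
D'\cdot(\ell'_p+\iota(\ell'_p))=(D'+\iota(D'))\cdot\ell'_p=0.
\]
So Lemma \ref{lem:strategy}(1) applies to $\iota$.

The morphisms $r$ and $r'$ are $H$-equivariant. Hence $F$ and its right adjoint lift to mutually inverse equivalences between $\Dscr^b_H(X)$ and $\Dscr^b_H(Y)$. As $\iota$ commutes with $H$, we obtain an involution $\widetilde\Phi_\iota$ of $\Dscr^b_H(X)$ which commutes with tensoring by characters and satisfies
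\[
\widetilde\Phi_\iota\circ\Ind\cong\Ind\circ\,\Phi_\iota.
\]
Together with the characters of $H$, it generates a finite elementary abelian $2$-group $K$. We regard $K$ as a subgroup of $\Aut\Dscr^b(\widehat X)$ by \eqref{eq:bkr}.

Suppose that $K$ fixes $(Z,\Pscr)\in\Stab(\widehat X)$. By Lemma \ref{lem:induce}, $Z\circ\Ind$ is the central charge of a point of $\Stab(X)$. It is $\Phi_\iota$-invariant, contrary to Lemma \ref{lem:strategy}(1). Finally, $\CC$ is torsion-free and acts freely on $\Stab(\widehat X)$, so a finite group which preserves a $\CC$-orbit fixes it pointwise.
\end{proof}

\begin{remark}
Corollary \ref{cor:massive} needs a generically finite morphism to an abelian variety which contracts a $(-1,-1)$-curve. Our method therefore says nothing about Nielsen realization for surfaces or for Calabi--Yau threefolds. We also do not determine whether the groups constructed here preserve a connected component of the space of stability conditions.
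\end{remark}

\end{document}
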